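# Lévy corrections to multiscaling in evolving networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the nodes of a growing network compete for links, each connectivity increases as a power of time, with an exponent η/C set by the node's fitness η. We determine the exact size and law of the leading correction to this multiscaling. The result holds throughout the fit-get-richer phase, for any number of links per node and for every bounded fitness distribution without an atom at its maximum. The corrections to the partition function, to the connectivity distribution and to the clock that drives the individual nodes are all given by one random variable. It is asymptotically Lévy stable with index C < 2, so the central limit theorem fails. For uniform fitness, the connectivity distribution of an n-node network approaches its limit at the rate $n^{1/C-1}(\log n)^{-1/C}/\log\log n$, with $C\simeq1.255$.

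---

Web pages, scientific articles and individuals gather links at rates that reflect both their current popularity and their intrinsic appeal. The scale-free model [1] describes the first effect. Bianconi and Barabási [2] added the second by giving each node a fitness $\eta_i$, and predicted that its connectivity in a network of $n$ nodes grows as $k_i\propto n^{\eta_i/C}$. Their continuum theory replaces the partition function $Z_n=\sum_i\eta_ik_i$ by its mean. It estimates that mean as $Cmn\,[1+O(n^{1/C-1})]$, where $m$ is the number of links per new node and the maximal fitness is 1.

The leading order of this theory is now rigorous. Laws of large numbers were proved by Borgs, Chayes, Daskalakis and Roch [3], Bhamidi [4], and Dereich and Ortgiese [5], and the condensation transition predicted in [6] was confirmed. For trees, the growth of a single connectivity follows from Nerman's theorem [7]. The largest connectivity has a Fréchet limit under extreme value assumptions on the fitness distribution [8,9].

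These results do not say how far an actual network lies from the prediction. With equal fitnesses the connectivity counts have Gaussian fluctuations of order $\sqrt n$ [10], and trees with finitely many fitness values reduce to finite urns [3,11]. The general fluctuation theorems do not cover a continuum of fitnesses. Those for Crump–Mode–Jagers processes [12] need the Laplace transform of the reproduction intensity to be finite at some point below $C/2$, whereas here it diverges below $1>C/2$. The theory of urns with infinitely many colours [13] assumes a deterministic total weight. The related house-of-cards example in [14] lies in the Gaussian regime.

In this paper we solve the fluctuation problem with no regularity assumption on the fitness distribution. We compute how the network responds to a single node, and show that a sum rule forces this response to have a power-law tail. Summing the responses gives a stable law. That sums of random exponentials can have stable limits is known for independent terms [15]. Here the terms interact, and the interaction can change both the order of magnitude and the skewness of the limit.

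*The fitness model –* Fix $m\ge1$ and start from one node carrying $m$ half-links. Each new node sends $m$ links, one after another, to the older nodes. A link goes to node $i$ with probability $\eta_ik_i/\sum_j\eta_jk_j$, and connectivities are updated after every link. Multiple links are allowed. We write $k_i(n)$ and $Z_n$ for the values once node $n$ has been attached.

The fitnesses are independent with law $\rho$, and $\langle\cdot\rangle$ denotes the average over $\eta\sim\rho$. Put $F(z)=\langle\eta/(z-\eta)\rangle$. Our only assumptions are

$$\rho((0,1))=1,\qquad \sup\operatorname{supp}\rho=1,\qquad F(1)\in(1,\infty].\tag{1}$$

The last one places the system strictly inside the fit-get-richer phase. Since $F(2)<1$, the equation $F(C)=1$ has a unique root $C\in(1,2)$. For $k\ge m$, let $\widehat P_n(k)$ be the fraction of nodes with more than $k$ links, and set

$$P_z(k)=\Big\langle\prod_{j=m}^k\frac{j\eta}{z+j\eta}\Big\rangle .$$

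Our main result is the following. Under (1) there are deterministic numbers $b_n\in[-1,1]$ and $a_n=o(n^{1/C})$, with $a_n$ regularly varying of index $1/C$. The network can be constructed together with random variables $D_n<n$ and $\xi_i$, where $D_n/n\to0$ almost surely and the $m\xi_i$ are independent Gamma$(m)$ variables, so that four statements hold.

**(i)** $D_n/a_n$ is asymptotically stable with index $C$. For every real $\theta$,

$$\mathbb E\,e^{\mathrm i\theta D_n/a_n}-\exp\Big\{-|\theta|^C\Big(1-\mathrm i\,b_n\operatorname{sgn}\theta\,\tan\frac{\pi C}2\Big)\Big\}\to0.\tag{2}$$

The same holds conditionally on any fixed event of positive probability.

**(ii)** Multiscaling holds with the corrected clock $n-D_n$:

$$k_i(n)=m\xi_i\Big(\frac{n-D_n}{i-D_i}\Big)^{\eta_i/C}+\sqrt{k_i(n)}\;G_{i,n}.\tag{3}$$

Given the history up to step $n$, the $G_{i,n}$, $i\le n$, are independent with mean 0 and variance 1. For any fixed finite set of nodes they converge in law to independent standard Gaussians, asymptotically independent of $D_n/a_n$.

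**(iii)** The partition function satisfies

$$Z_n=Cmn-(C-1)mD_n+o_P(a_n).\tag{4}$$

**(iv)** Uniformly in $k\ge m$,

$$\widehat P_n(k)=P_C(k)+\frac{D_n}{n}\,[P_1(k)-P_C(k)]+o_P(a_n/n).\tag{5}$$

Here $o_P(x_n)$ denotes a term whose ratio to $x_n$ tends to zero in probability. Since $P_1(k)>P_C(k)$, the largest deviation of $\widehat P_n$ from its limit has exactly the order $a_n/n$.

We now prove (i)–(iv), and then evaluate $a_n$ and $b_n$ in examples. The sign $\lesssim$ hides deterministic constants, which may depend on $\rho$, $m$ and auxiliary parameters held fixed. Constants in almost sure $O(\cdot)$ bounds may be random. We write $f*g(t)=\int_0^tf(t-v)g(v)\,dv$, and $\hat f$ for the Laplace transform.

*Continuous time –* We use the embedding of Athreya and Karlin [16], applied to the case $m=1$ in [4,8]. Given the fitnesses, let $Y_i$ be independent birth processes that start at $m$ and jump from $k$ to $k+1$ at rate $\eta_ik$. Set $s_1=0$, and let $s_{n+1}$ be the first time $t$ at which $\sum_{i\le n}[Y_i(t-s_i)-m]=mn$. Then $k_i(n)=Y_i(s_n-s_i)$ has the law described above. The birth time $s_i$ is measurable with respect to $\mathcal G_{i-1}=\sigma(\eta_j,Y_j:j<i)$, while $(\eta_i,Y_i)$ is independent of $\mathcal G_{i-1}$. Let $N(t)$ count the $s_i\le t$, and put $t_n=C^{-1}\log n$.

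For such a birth process started at $k$, the limit of $e^{-\eta u}Y(u)$ exists and is Gamma$(k)$ distributed, whatever $\eta$ is. Define $m\xi_i=\lim_ue^{-\eta_iu}Y_i(u)$. By the strong Markov property, given the history up to time $s_n$,

$$m\xi_ie^{\eta_i(s_n-s_i)},\ i\le n,\quad\text{are independent Gamma}(k_i(n))\text{ variables}.\tag{6}$$

We first show that, almost surely,

$$\sup_n|s_n-t_n|<\infty.\tag{7}$$

After $l$ links have been placed, let $Z=\sum_i\eta_ik_i$, let $j\in\{0,\dots,m-1\}$ be $l$ modulo $m$, and let

$$V=j+\sum_i\frac{\eta_ik_i}{C-\eta_i}.$$

The sums run over fully attached nodes. By the law of large numbers for the $\eta_i$, both $V$ and $Z$ are almost surely of exact order $l$. The next increment $\Delta V$ is bounded, and $F(C)=1$ shows that its conditional mean is $C(V-j)/Z$. The next waiting time $\sigma$ is exponential with rate $Z$.

Thus $\Delta V/V-C\sigma$ has conditional mean and conditional second moment $O(l^{-2})$, and its sum over $l$ converges almost surely. Since $\Delta\log V=\Delta V/V+O(l^{-2})$, the quantity $\log V-Ct$ converges along the jump times. This proves (7).

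Now put

$$X(t)=\sum_{s_i\le t}\xi_ie^{\eta_i(t-s_i)},\qquad B(t)=2N(t)-X(t).$$

The total connectivity at step $n$ is $m(2n-1)$, so by (6) $mX(s_n)$ is Gamma$(m(2n-1))$. The Borel–Cantelli lemma gives $X(s_n)=2n+O(n^{1/2+\epsilon})$ for every $\epsilon>0$. As $X$ is increasing, (7) yields, almost surely,

$$B(t)=O(e^{\gamma t})\quad\text{for every }\gamma>C/2.\tag{8}$$

With $\mu(u)=\langle\eta e^{\eta u}\rangle$ and $\chi_i(u)=\xi_ie^{\eta_iu}-\langle e^{\eta u}\rangle$, the definition of $B$ becomes a renewal equation, valid for every $m$:

$$N=S+\mu*N,\qquad S(t)=B(t)+\sum_{s_i\le t}\chi_i(t-s_i).\tag{9}$$

*Response to a single node –* We have $\hat\mu=F$. The function $1/(1-F)-1$ maps the upper half-plane into the lower one and behaves as $\langle\eta\rangle/z$ at infinity. As in the theory of rank one perturbations [17], it is therefore the Cauchy transform of a finite positive measure. Its only singularity outside $[0,1]$ is a simple pole at $C$. Hence

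$$\frac1{1-F(z)}=1+\frac c{z-C}+\int_{[0,1]}\frac{\nu(dx)}{z-x},\qquad c=-\frac1{F'(C)},\tag{10}$$

with $\nu\ge0$. The solution of (9) is

$$N=S+K*S,\qquad K(u)=ce^{Cu}+r(u),\qquad r(u)=\int e^{xu}\,\nu(dx).$$

The support of $\nu$ contains 1. Otherwise $F$ would be meromorphic near 1 and real on the real axis there. By Stieltjes inversion $\rho$ would have no mass in a punctured neighbourhood of 1, contradicting (1).

It follows that $0\le r'\le r$ and $r'/r\to1$. Thus, for every $\gamma<1$,

$$r(u+v)\le e^vr(u)\quad(v\ge0),\qquad r(u-v)\lesssim e^{-\gamma v}r(u)\quad(0\le v\le u).\tag{11}$$

Letting $z\downarrow1$ in (10) shows that the decreasing function $\tilde r(u)=e^{-u}r(u)$ is integrable.

Define the response with its leading exponential removed,

$$\mathcal Tf(u)=f(u)+K*f(u)-c\hat f(C)e^{Cu}=f(u)+r*f(u)-c\int_u^\infty e^{C(u-v)}f(v)\,dv.$$

Let $h_u(\eta)$ be $\mathcal Tf(u)$ for $f(u)=e^{\eta u}$. With a prime denoting $\partial/\partial u$,

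$$h_u'=\eta h_u+r(u),\qquad h_0=1-\frac c{C-\eta}.\tag{12}$$

Because $\mu+K*\mu=K$ and $\hat\mu(C)=1$, we have $\mathcal T\mu=r$. This is the sum rule

$$\langle\eta\,h_u\rangle=r(u).\tag{13}$$

From (11), (12) and dominated convergence, for each $\delta>0$,

$$|h_u(\eta)|\lesssim r(u),\qquad \frac{h_u(\eta)}{r(u)}\to\frac1{1-\eta}\qquad(\eta\le1-\delta).\tag{14}$$

Put $\ell(u)=\langle|h_u|\rangle$, so that $r\le\ell$ by (13). For every $\gamma<1$,

$$\ell(u+v)\le(1+v)e^v\ell(u),\qquad\ell(u-v)\lesssim e^{-\gamma v}\ell(u).\tag{15}$$

The first bound follows by integrating (12) forwards. For the second, take $\gamma'\in(\gamma,1)$. When $\eta>\gamma'$, backward integration gives $|h_{u-v}|\lesssim e^{-\gamma'v}(|h_u|+vr(u))$. When $\eta\le\gamma'$, use (14) and (11).

The key observation is that a fixed share of $\ell(u)$ comes from fitnesses arbitrarily close to 1. Let $F_\delta=\langle\frac\eta{1-\eta}\mathbf 1_{\eta\le1-\delta}\rangle$, and choose $\delta_0$ with $F_{\delta_0}>1$. For $\delta\le\delta_0$ and $u\to\infty$, (13) and (14) give

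$$\langle|h_u|\mathbf 1_{\eta\le1-\delta}\rangle\le(F_\delta+1+o(1))\,r(u),\qquad\langle|h_u|\mathbf 1_{\eta>1-\delta}\rangle\ge(F_\delta-1-o(1))\,r(u).$$

Take $\kappa=(F_{\delta_0}-1)/(3F_{\delta_0})$, which does not depend on $\delta$. Then, for all $u$ beyond some $u_\delta$,

$$\langle|h_u|\mathbf 1_{\eta>1-\delta}\rangle\ge\kappa\,\ell(u).\tag{16}$$

*The stable index –* Let $U$ be exponential with rate $C$ and independent of $\eta$. Then $H=h_U(\eta)$ is the response to a node of typical age and fitness. It is integrable by (15). We measure its tail with the convex function $q(y)=y^2/(1+|y|)$, which satisfies $q(\lambda y)\le\lambda^2q(y)$ for $\lambda\ge1$, and

$$\frac{x|y|}{1+|y|}\le\epsilon\,q(y)+\frac{q(x)}\epsilon\qquad(x\ge0,\ 0<\epsilon\le1).\tag{17}$$

To check (17), separate the cases $x\le\epsilon|y|$ and $x>\epsilon|y|$. For $\theta>0$ put

$$Q(\theta)=\mathbb E\,q(\theta H),\qquad R(\theta)=\mathbb E\,q(\theta r(U)).$$

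We claim that, for fixed $\epsilon>0$,

$$t\to\infty\ \text{ and }\ \theta\ell(t)\ge\epsilon\quad\text{imply}\quad e^{Ct}Q(\theta)\to\infty.\tag{18}$$

Indeed, let $p=\rho((1-\delta,1])$. Jensen's inequality on $\{\eta>1-\delta\}$, together with (16) and (15), gives

$$e^{Ct}Q(\theta)\ge\int_0^{t-u_\delta}Ce^{Cv}\;p\,q\Big(\frac{\kappa\epsilon e^{-v}}{(1+v)p}\Big)\,dv.$$

Let $t\to\infty$ and then $\delta\to0$. As $\rho$ has no atom at 1, we have $p\to0$ and $p\,q(x/p)\uparrow x$. The limiting integral diverges because $C>1$, which proves (18).

For small $\theta$, choose $t$ with $\theta r(t)=1$. Using (11) with $2\gamma>C$ gives $R(\theta)\lesssim e^{-Ct}$. Since $\theta\ell(t)\ge1$, (18) shows that $R=o(Q)$. Moreover $R(\theta)\ge q(\theta r(0))$, and (14) gives $\mathbb E[(1-\eta)q(\theta H)]\le\delta Q+O(R)$ for each $\delta$. Therefore, as $\theta\downarrow0$,

$$\theta^2\lesssim R(\theta)=o(Q(\theta)),\qquad\mathbb E[(1-\eta)q(\theta H)]=o(Q(\theta)).\tag{19}$$

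Next define

$$\varphi(y)=\mathbb E\,e^{\mathrm i\xi_1y}-1-\mathrm iy=(1-\mathrm iy/m)^{-m}-1-\mathrm iy,\qquad\Psi(\theta)=\mathbb E\,\varphi(\theta H).$$

Both $f=q$ and $f=\varphi$ satisfy $|f|\lesssim q$ and $|f'(y)|\lesssim|y|/(1+|y|)$. Integration by parts in $U$, using (12), gives

$$\mathbb E\big[\theta(\eta H+r(U))f'(\theta H)\big]=C\,\mathbb Ef(\theta H)-C\langle f(\theta h_0)\rangle.$$

By (17) and (19), this reduces to

$$\theta Q'(\theta)=CQ(\theta)+o(Q(\theta)),\qquad\theta\Psi'(\theta)=C\Psi(\theta)+o(Q(\theta)).\tag{20}$$

In particular $Q$ is regularly varying at 0 with index $C$. Furthermore,

$$-\operatorname{Re}\varphi(y)\ge1-(1+y^2/m^2)^{-m/2}\gtrsim\frac{y^2}{(1+|y|)^2}=yq'(y)-q(y).$$

Hence $-\operatorname{Re}\Psi\gtrsim\theta Q'-Q\sim(C-1)Q$, and the three functions $Q$, $|\Psi|$ and $-\operatorname{Re}\Psi$ have the same order. By (20), $-\operatorname{Re}\Psi$ is increasing near 0, and $\Psi(\lambda\theta)=\lambda^C\Psi(\theta)+o(Q(\theta))$ for fixed $\lambda>0$.

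For large $n$ we can thus define

$$n\operatorname{Re}\Psi(1/a_n)=-1,\qquad b_n\tan\frac{\pi C}2=n\operatorname{Im}\Psi(1/a_n),\tag{21}$$

taking the solution with $a_n\to\infty$. Then $a_n$ is regularly varying with index $1/C$, $b_n$ is bounded, and $n\Psi(\theta/a_n)$ differs by $o(1)$ from the exponent in (2). Since $e^{n\Psi(\theta/a_n)}$ is a characteristic function, every limit point of $b_n$ lies in $[-1,1]$. Changing $b_n$ by $o(1)$, we may assume that $b_n$ does too.

As $nQ(1/a_n)$ is of order one, (18) gives

$$r(t_n)\le\ell(t_n)=o(a_n).\tag{22}$$

Finally, $e^{-u}h_u(\eta)$ is bounded because $\tilde r$ is integrable, and by (14) it tends to 0 for each $\eta<1$. Substituting $u=x-\log\theta$ in the integral for $Q$, dominated convergence gives $Q(\theta)=o(\theta^C)$. Hence $a_n=o(n^{1/C})$.

*Summing over the nodes –* For a function $f_u(\eta)$, write

$$\Sigma_f(t)=\sum_{s_i\le t}\big[\xi_if_{t-s_i}(\eta_i)-\langle f_{t-s_i}\rangle\big].$$

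The variables $x_i=\hat\chi_i(C)$ are independent, identically distributed, centred and square integrable. Put

$$W=c\hat B(C)+c\sum_{i\ge1}e^{-Cs_i}x_i.$$

By (7) the martingale $\sum_ii^{1/2-\epsilon}e^{-Cs_i}x_i$ has summable conditional variances, so it converges. By Abel summation the series in $W$ converges too, and its tail beyond $n$ is $O(n^{-1/2+\epsilon})$. Also $\mathcal TB=O(r)$ by (8) and (11). Thus $N=S+K*S$ becomes, almost surely,

$$D(t):=N(t)-We^{Ct}=\Sigma_h(t)+O(r(t)).\tag{23}$$

We set $D_n=D(s_n)$. For $t<0$ we keep the same definition of $D(t)$, with $N(t)=0$.

Because $s_n$ is random, we need bounds that are uniform in time. Let $\Omega_L$ be the event that $i\le Le^{Cs_i}$ for all $i$. By (7) its probability tends to 1 as $L\to\infty$. A superscript $L$ on a sum restricts it to indices with $i\le Le^{Cs_i}$. This condition is $\mathcal G_{i-1}$-measurable, and it changes nothing on $\Omega_L$.

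At most $Le^{Cs}$ retained indices have $s_i\le s$. Suppose that $g\ge0$ and that $g(v)\lesssim g(u)$ for $|u-v|\le1$. Splitting the ages into unit intervals gives

$$\sum\nolimits^L_{s_i\le t}g(t-s_i)\lesssim e^{Ct}\,\mathbb E\,g(U).\tag{24}$$

By (11) and (12), this applies uniformly in $\theta$ to $g(u)=\langle w\,q(\theta h_u)\rangle+q(\theta r(u))$, where $w=1$ or $w=1-\eta$.

Now suppose that $|f_u|+|f_u'|\lesssim w|h_u|+r(u)$. For $\theta\le1$ put $\varepsilon=e^{Ct}\{\mathbb E[w\,q(\theta H)]+R(\theta)\}$. We claim that

$$\theta\,\mathbb E\Big[\mathbf 1_{\Omega_L}\Big(\sup_{s\le t}|\Sigma_f(s)|+\int_0^t|\Sigma_f(s)|\,ds\Big)\Big]\lesssim\sqrt\varepsilon+\varepsilon.\tag{25}$$

Since $|q'|\le1$ and $q''\le2$, we have $q(x+y)\le q(x)+q'(x)y+3q(y)$. The terms of $\Sigma_f^L(s)$ are martingale differences in $i$. So this inequality, the convexity of $q$ and (24) give

$$\mathbb E\,q(\theta\Sigma_f^L(s))\lesssim\varepsilon e^{-C(t-s)},$$

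and the same holds for $f'$. Any random variable $A$ satisfies $\mathbb E|A|\le\sqrt{\mathbb Eq(A)}+\mathbb Eq(A)$ by Jensen's inequality. This bounds the integrals of both $|\Sigma_f|$ and $|\Sigma_{f'}|$ as required. For the supremum use

$$\Sigma_f(s)=\sum_{i\le N(s)}[\xi_if_0(\eta_i)-\langle f_0\rangle]+\int_0^s\Sigma_{f'}(v)\,dv.\tag{26}$$

On $\Omega_L$, Doob's inequality bounds the expected supremum of the first term by a constant times $e^{Ct/2}$. Since $\theta e^{Ct/2}\lesssim\sqrt\varepsilon$ by (19), this proves (25).

We apply (25) twice. First take $f=h$, $w=1$ and $\theta=e^{-t}$, so that $\varepsilon$ is bounded. The Borel–Cantelli lemma gives $\Sigma_h(t)=O(t^2e^t)$. By (23) and (7), almost surely,

$$e^{-Ct}N(t)\to W\in(0,\infty),\qquad e^{s_n-t_n}\to W^{-1/C}.\tag{27}$$

In particular $D_n<n$ and $D_n/n\to0$.

Second, take $f=h'-h=r-(1-\eta)h$, $w=1-\eta$, $\theta=1/a_n$ and $t=t_n+T$ with $T$ fixed. Now $\varepsilon\to0$ by (19). Together with (26) for $h$, and $\sqrt n=o(a_n)$, this gives

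$$\sup_{s\le t_n+T}\Big(|\Sigma_{h'}(s)-\Sigma_h(s)|+\Big|\Sigma_h(s)-\int_0^s\Sigma_h(v)\,dv\Big|\Big)=o_P(a_n).\tag{28}$$

The second term says that $I(s)=\int_0^s\Sigma_h$ obeys $I'=I+o_P(a_n)$ uniformly. Integrating this equation backwards gives $\Sigma_h(s)=e^{s-s'}\Sigma_h(s')+o_P(a_n)$, uniformly for $0\le s\le s'\le t_n+T$. By (7), (22) and (23), we conclude that

$$D_n=e^{s_n-t_n}\Sigma_h(t_n)+o_P(a_n),\qquad\sup_{v\ge0}|D(s_n-v)-e^{-v}D_n|=o_P(a_n).\tag{29}$$

The range $v>s_n$ follows from the case $v=s_n$, because $D$ is bounded on $(-\infty,0]$.

It remains to find the law of $\Sigma_h(t_n)$. We use the standard method of conditional characteristic functions [18]. It suffices to work along a subsequence on which $b_n$ converges. Then $n\Psi(\theta/a_n)$ tends to a stable exponent $\psi(\theta)$.

Fix $\theta>0$ and $L$. Let $A_{n,i}$ be the $i$th term of $\Sigma_h^L(t_n)/a_n$, equal to zero for omitted indices, and put

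$$\psi_{n,i}=\mathbb E[e^{\mathrm i\theta A_{n,i}}\mid\mathcal G_{i-1}],\qquad g_n(u)=\langle\varphi(\theta h_u/a_n)\rangle.$$

By (15) and (22), $\ell(u)/a_n\to0$ uniformly for $u\le t_n$. For a retained index, expanding the logarithm therefore gives

$$\log\psi_{n,i}=g_n(t_n-s_i)+O\big(\ell(t_n-s_i)^2/a_n^2\big).$$

Take $2\gamma>C$ in (15). The errors then sum to at most a constant times $a_n^{-2}\ell(t_n)^2\sum_ii^{-2\gamma/C}$, which tends to 0. By (24), $\sum_i|\log\psi_{n,i}|$ is bounded by a deterministic constant.

Integration by parts gives

$$\sum_{s_i\le t_n}g_n(t_n-s_i)-Wn\Psi(\theta/a_n)=g_n(0)D(t_n)+\int_0^\infty g_n'(u)D(t_n-u)\,du.$$

The first term on the right is $O(n/a_n^2)=o(1)$. We split the integral at $u=t_n-T$.

For $u\le t_n-T$, (12) and (17) give $|g_n'(u)|\lesssim\langle q(\theta h_u/a_n)\rangle+q(\theta r(u)/a_n)$. This part is thus at most a constant times $\sup_{s\ge T}e^{-Cs}|D(s)|$, which vanishes as $T\to\infty$ by (27).

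For $u>t_n-T$, use $|g_n'(u)|\lesssim\ell(u)/a_n$ and $D(s)=O(e^{Cs})$. By (15) this part is $O(\ell(t_n)/a_n)=o(1)$ for fixed $T$. We have shown that $\prod_i\psi_{n,i}\to e^{W\psi(\theta)}$ almost surely on $\Omega_L$.

The variables $M_n=\prod_i(e^{\mathrm i\theta A_{n,i}}/\psi_{n,i})$ are uniformly bounded. For fixed $j$, $\mathbb E[M_n\mid\mathcal G_j]$ is the product over $i\le j$, which tends to 1 in $L^1$. Approximating a bounded random variable $\Xi$ by $\mathbb E[\Xi\mid\mathcal G_j]$, we get $\mathbb E[\Xi M_n]\to\mathbb E\,\Xi$. Replace $\Xi$ by $\Xi\,\mathbf 1_{\Omega_L}e^{W\psi(\theta)}$ and let $L\to\infty$. This yields

$$\mathbb E\big[\Xi\,e^{\mathrm i\theta\Sigma_h(t_n)/a_n}\big]\to\mathbb E\big[\Xi\,e^{W\psi(\theta)}\big].$$

Thus, jointly with any fixed random variables, $\Sigma_h(t_n)/a_n$ converges in law to $W^{1/C}$ times an independent stable variable with exponent $\psi$. By (27) and (29) the factor $W^{1/C}$ cancels in $D_n$. This proves (i).

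*Connectivities and their distribution –* Let $X_1(t)=\sum_{s_i\le t}\eta_i\xi_ie^{\eta_i(t-s_i)}$. By (6), $Z_n-mX_1(s_n)$ has mean zero and variance at most $2mn$. Now $X_1(t)=\sum_{s_i\le t}(\chi_i'+\mu)(t-s_i)$, and the sum of the $\mu$ terms is the right derivative of $\mu*N=K*S$. Hence

$$X_1(t)=K(0)B(t)+K'*B(t)+\sum_{s_i\le t}(\chi_i+K*\chi_i)'(t-s_i).$$

The estimates that led to (23), with $0\le r'\le r$, turn this into

$$X_1(t)=CWe^{Ct}+\Sigma_{h'}(t)+O(r(t)).$$

At $t=s_n$, (28) and (23) give $X_1(s_n)=C(n-D_n)+D_n+o_P(a_n)$. This is (iii).

For (ii), note that $e^{C(s_n-s_i)}=(n-D_n)/(i-D_i)$. So if (3) is taken as the definition of $G_{i,n}$, then by (6) the $-G_{i,n}$ are conditionally independent standardized Gamma$(k_i(n))$ variables. Their conditional laws become Gaussian because $k_i(n)\to\infty$. By (iii), $D_n/a_n$ is a function of the history up to an error $o_P(1)$, which gives the asymptotic independence.

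For (iv), let $\tau_{i,k}$ be the age at which $Y_i$ first exceeds $k$, and let $\pi_k$ be its law. This law has Laplace transform $P_z(k)$ and a density bounded by $m$. For fixed $t$, the terms of

$$\sum_{i\le n}\big[\mathbf 1_{\{s_i+\tau_{i,k}\le t\}}-\pi_k((-\infty,t-s_i])\big]\tag{30}$$

are martingale differences bounded by 1. Azuma's inequality and a union bound show that (30) is almost surely $O(\sqrt{n\log n})$, uniformly over $k\le2mn$ and $t\in n^{-1}\mathbb Z\cap[0,n]$.

Both parts of (30) increase with $t$, and the second has slope at most $mn$. The bound therefore extends to all $t\in[0,n]$, and in particular to $t=s_n$. At that time it also extends to $k>2mn$, since the first part is then zero and the second decreases in $k$. Using (29), we obtain, uniformly in $k$,

$$n\widehat P_n(k)=\int N(s_n-v)\,\pi_k(dv)+o_P(a_n)=(n-D_n)P_C(k)+D_nP_1(k)+o_P(a_n).$$

This proves (iv) and completes the proof of the main result.

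*Scale-free model –* Equal fitnesses violate (1), and it is instructive to see how the mechanism switches off. In that case $F(z)=1/(z-1)$, so (10) gives $C=2$, $c=1$ and $\nu=0$. By (12), $h_u(1)=0$ for all $u$. The gain of a hub is exactly compensated by the other nodes, in agreement with the fact that $Z_n$ is then deterministic.

*Power-law fitness distribution –* Suppose, in addition to (1), that $\rho((1-\epsilon,1])\sim A\epsilon^\alpha$ as $\epsilon\downarrow0$, with $A,\alpha>0$. We evaluate (21) explicitly.

The function $J(u)=-e^{-u}h_u(1)$ is the factor by which the response to a node of maximal fitness differs from its bare growth. By (12) and (10),

$$J'=-\tilde r,\qquad\epsilon\hat J(\epsilon)=\frac1{F(1+\epsilon)-1}+O(\epsilon),$$

so $J$ is decreasing and positive. We have $F(1)<\infty$ for $\alpha>1$. For $\alpha=1$, $F(1+\epsilon)\sim A\log(1/\epsilon)$, and for $\alpha<1$, $F(1+\epsilon)\sim A\pi\alpha\,\epsilon^{\alpha-1}/\sin\pi\alpha$. Karamata's Tauberian theorem for monotone functions [19] gives

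$$J(u)\sim\begin{cases}1/(F(1)-1),&\alpha>1,\\[2pt]1/(A\log u),&\alpha=1,\\[2pt]\dfrac{\sin\pi\alpha}{\pi A\,\Gamma(1+\alpha)}\,u^{\alpha-1},&\alpha<1.\end{cases}\tag{31}$$

Put $y=(1-\eta)u$ and $\omega_u(y)=e^{-u}h_u(\eta)/J(u)$. Solving (12), we find

$$\omega_u(y)=-1+y\int_0^1\frac{J(ux)}{J(u)}e^{-y(1-x)}\,dx+O\Big(\frac{ye^{-y}}{uJ(u)}\Big).$$

By (31), $|\omega_u(y)|\lesssim1+y$ for $u\ge1/2$, and $\omega_u\to-\Phi$ locally uniformly, where

$$\Phi(y)=1-y\int_0^1x^{\min(\alpha,1)-1}e^{-y(1-x)}\,dx.$$

To control large $y$, integrate (12) from $u/2$ to $u$. For $u\ge1$ this gives

$$|\omega_u(y)|\lesssim(1+y)e^{-y/2}+\frac{\lambda_u}{1+y},\qquad\lambda_u=\frac{u\,\tilde r(u/2)}{J(u)}.\tag{32}$$

Since $\tilde r$ decreases, $\lambda_u\le4J(u/4)/J(u)\lesssim1$. For $\alpha>1$ we need more. By (12), $h_u(\eta)\ge-J(0)e^{\eta u}$. Combining this with (13) and (14) yields

$$(F_{\delta_0}-1-o(1))\,r(u)\le J(0)\langle e^{\eta u}\rangle\lesssim e^uu^{-\alpha},$$

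so that $\lambda_u\lesssim u^{1-\alpha}$.

Let $\rho_u$ be $u^\alpha$ times the law of $y$. It converges vaguely to $A\alpha y^{\alpha-1}dy$ and satisfies $\rho_u([0,y])\lesssim y^\alpha$. For $p\in(1,2]$, (32) shows that $\int|\omega_u|^pd\rho_u$ is bounded. It also shows that the contribution of $y>y_0$ vanishes as $u\to\infty$ and then $y_0\to\infty$. For $\alpha\le1$ this holds because $p>\alpha$. For $\alpha>1$ the last term of (32) contributes at most a constant times $u^{(p-1)(1-\alpha)}\langle(1-\eta)^{-1}\rangle$, which tends to 0.

Now choose $t$ with $\theta e^tJ(t)=1$, and substitute $u=t+x$ in the integral defining $\Psi(\theta)$. Ages $u<1$ contribute $O(\theta^2)$, which is negligible. Fix $p\in(1,C)$. After division by $e^{-Ct}t^{-\alpha}$, the remaining integrand is bounded by $e^{-Cx}\min(e^{2x},e^{px})$ times a polynomial in $|x|$. Dominated convergence gives

$$\Psi(\theta)\sim\theta^CJ(t)^Ct^{-\alpha}A\int_0^\infty\alpha y^{\alpha-1}\int_{-\infty}^\infty Ce^{-Cx}\varphi(-e^x\Phi(y))\,dx\,dy.$$

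The inner integral is the usual stable exponent,

$$-d_m|\Phi|^C\Big(1+\mathrm i\operatorname{sgn}\Phi\,\tan\frac{\pi C}2\Big),\qquad d_m=\Gamma(1-C)\cos\frac{\pi C}2\;\frac{\Gamma(m+C)}{m^C\,\Gamma(m)}>0.$$

For $\theta=1/a_n$ we have $t\sim t_n$. With $I_\alpha=\int_0^\infty\alpha y^{\alpha-1}|\Phi(y)|^Cdy$, (21) becomes

$$a_n\sim J(t_n)\Big(\frac{d_mAI_\alpha\,n}{t_n^\alpha}\Big)^{1/C},\qquad b_n\to-\frac1{I_\alpha}\int_0^\infty\alpha y^{\alpha-1}|\Phi|^C\operatorname{sgn}\Phi\;dy.\tag{33}$$

There is thus a transition at $\alpha=1$. For $\alpha\ge1$ we have $\Phi(y)=e^{-y}$, so $I_\alpha=\Gamma(1+\alpha)C^{-\alpha}$ and $b_n\to-1$. For $\alpha<1$ we have $\Phi(0)=1$ but $\Phi(y)\sim-(1-\alpha)/y$ at infinity. The limiting skewness then lies strictly between $-1$ and $1$, and both tails are heavy.

*Uniform fitness distribution –* The main example of [2] has $A=\alpha=1$ and $C\simeq1.255$. Equations (31) and (33) give

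$$a_n\sim\frac1{\log\log n}\Big(\frac{d_m\,n}{\log n}\Big)^{1/C}.\tag{34}$$

By (4), $(Z_n-Cmn)/((C-1)ma_n)$ converges in law to the standard stable variable of index $C$ that is totally skewed to the right. By (5), the error in the connectivity distribution is of order $n^{-0.203\ldots}$ up to the logarithms in (34). With equal fitnesses it is of order $n^{-1/2}$.

*Discussion –* Equation (3) shows that the correction to multiscaling itself depends on fitness. Put $\beta_i=\eta_i/C$. The ratio $k_i(n)/n^{\beta_i}$ converges almost surely to $\zeta_i=m\xi_i(i-D_i)^{-\beta_i}$, and

$$\frac{k_i(n)}{\zeta_in^{\beta_i}}-1=-(\beta_i+o(1))\frac{D_n}n+(1+o(1))\frac{G_{i,n}}{\sqrt{\zeta_in^{\beta_i}}}.$$

Comparing the two terms gives a threshold at $\eta=2(C-1)$, which is about $0.51$ for uniform fitness. Nodes at or below it deviate from their power laws through their own Gaussian noise. Nodes above it deviate together, all following the stable variable $D_n$.

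The result also shows how competition screens the hubs. For trees with a power-law fitness tail, the largest connectivity is of order $(n/\log^\alpha n)^{1/C}$ [8,9]. By (33) this is the order of $a_n$ when $\alpha>1$. When $\alpha\le1$, and in particular for uniform fitness, $a_n$ is smaller by the vanishing factor $J(t_n)$. The partition function then fluctuates by less than its own largest term.

The conditional form of (2) shows that $D_n/a_n$ forgets every fixed part of the past. This differs from finite urns with a large real second eigenvalue, where the rescaled correction converges almost surely [11]. Our proof does not cover an atom at the maximal fitness, the condensation threshold $F(1)=1$, or the variant with $m\ge2$ in which the links of a new node are drawn without updating.

---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] G. Bianconi and A.-L. Barabási, Europhys. Lett. **54**, 436 (2001).

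[3] C. Borgs, J. Chayes, C. Daskalakis and S. Roch, Proc. 39th ACM STOC (2007); arXiv:0710.4982.

[4] S. Bhamidi, *Universal techniques to analyze preferential attachment trees: global and local analysis*, preprint (2007).

[5] S. Dereich and M. Ortgiese, Combin. Probab. Comput. **23**, 386 (2014); arXiv:1302.3385.

[6] G. Bianconi and A.-L. Barabási, Phys. Rev. Lett. **86**, 5632 (2001).

[7] O. Nerman, Z. Wahrsch. Verw. Gebiete **57**, 365 (1981).

[8] S. Dereich, C. Mailler and P. Mörters, Ann. Appl. Probab. **27**, 2539 (2017); arXiv:1601.08128.

[9] C. Mailler, P. Mörters and A. Senkevich, Stochastic Process. Appl. **135**, 183 (2021); arXiv:1909.07690.

[10] S. Resnick and G. Samorodnitsky, arXiv:1504.07328; S. Baldassarri and G. Bet, arXiv:2102.07570.

[11] S. Janson, Stochastic Process. Appl. **110**, 177 (2004).

[12] A. Iksanov, K. Kolesko and M. Meiners, arXiv:2109.00867; K. Kolesko, A. Kołodziejska and M. Meiners, arXiv:2607.22414.

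[13] S. Janson, C. Mailler and D. Villemonais, arXiv:2111.13571.

[14] B. Cloez and N. Zalduendo, arXiv:2501.18430.

[15] G. Ben Arous, L. Bogachev and S. Molchanov, Probab. Theory Related Fields **132**, 579 (2005).

[16] K. B. Athreya and S. Karlin, Ann. Math. Statist. **39**, 1801 (1968).

[17] W. F. Donoghue, Comm. Pure Appl. Math. **18**, 559 (1965).

[18] A. Jakubowski, Ann. Probab. **14**, 902 (1986).

[19] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Sec. 1.7. The form used is this: if $J\ge0$ is monotone and $\hat J(\epsilon)\sim\epsilon^{-a}L(1/\epsilon)$ as $\epsilon\downarrow0$, with $a>0$ and $L$ slowly varying, then $J(u)\sim u^{a-1}L(u)/\Gamma(a)$.
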